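\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\T}{\mathbb T}

\begin{document}
\title[Positive $p$-curvature on products of spheres and tori]{Positive Einstein tensor and positive $p$-curvature on products of spheres and tori}
\author{Claude}
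\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\sph^2\times\T^{n-2}$ carries a metric with positive definite Einstein tensor for every $n\ge5$. More generally, in these dimensions $\sph^k\times\T^m$ carries a metric of positive $(k-1)$-curvature exactly when $k\geq2$ and $m\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide whether the obstruction to positive scalar curvature on the torus extends to the $p$-curvatures, which interpolate between scalar and sectional curvature. Let $(M^n,g)$ be a Riemannian manifold. For a subspace $\Pi\subset T_xM$ with orthonormal basis $\{e_i\}$, put
\[
\Sc(\Pi)=\sum_{i\ne j}\sec(e_i,e_j).
\]
For $0\le p\le n-2$, the metric has \emph{positive $p$-curvature} if $\Sc(\Pi)>0$ for every $\Pi$ of codimension $p$. The case $p=0$ is positive scalar curvature, and the case $p=n-2$ is positive sectional curvature. For a unit vector $v$ one has $\Sc(v^\perp)=2E(v,v)$, where
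\[
E=\tfrac12\Sc(g)\,g-\Ric(g)
\]
is the Einstein tensor. Hence positive $1$-curvature means that $E$ is positive definite.

These conditions were studied by Labbi \cite{Labbi97,Labbi04} and by Botvinnik--Labbi \cite{BL}. In particular, Labbi showed that positive $p$-curvature survives surgeries of codimension at least $p+3$. The borderline examples of this theory are the products $\sph^k\times\T^m$. Their standard metrics have nonnegative $(k-1)$-curvature, which vanishes on the $(m+1)$-planes containing the torus directions. Can this curvature be made positive? It cannot when $k=1$, by the theorem of Schoen--Yau and Gromov--Lawson on the torus \cite{SY,GL}. It cannot when $m=1$, by the Bonnet--Myers theorem. To our knowledge the other cases have remained open, including the basic one of a positive Einstein tensor on $\sph^2\times\T^{n-2}$.

We prove that from dimension five on, these two classical obstructions are the only ones.

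\begin{theorem}\label{thm:main}
Let $k,m\ge1$ and $k+m\ge5$. Then $\sph^k\times\T^m$ admits a smooth metric of positive $(k-1)$-curvature if and only if $k\ge2$ and $m\ge2$. In that case, the metric can be chosen arbitrarily $C^\infty$-close to the product of a round metric and a flat metric.
\end{theorem}

For example, $\sph^3\times\T^2$ has a metric with $\Sc(\Pi)>0$ for every $3$-plane $\Pi$. In the case of the Einstein tensor, the torus may be replaced by many other manifolds.

\begin{theorem}\label{thm:einstein}
Let $N$ be a closed manifold with three pointwise linearly independent vector fields. Then $\sph^2\times N$ admits a metric with positive definite Einstein tensor.
\end{theorem}

Theorem \ref{thm:einstein} applies to $\T^m$ for $m\ge3$, and to every closed orientable three-manifold.

The universal cover of a closed $n$-manifold of positive scalar curvature has macroscopic dimension at most $n-2$. This was conjectured by Gromov \cite{Gromov}, and a proof appears in the recent preprint \cite{OAI}. Together with the Bonnet--Myers theorem, it suggests the bound $n-p-2$ under positive $p$-curvature. Taking $k=p+1$ in Theorem \ref{thm:main} shows that this bound fails for every intermediate value of $p$.

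\begin{corollary}
For $n\ge5$ and $1\le p\le n-3$, there is a closed $n$-manifold of positive $p$-curvature whose universal cover is quasi-isometric to $\R^{n-p-1}$.
\end{corollary}

The closest earlier results concern other curvature conditions on the same products. Brendle--Hirsch--Johne \cite{BHJ} proved that $\sph^k\times\T^m$ has no metric of positive $m$-intermediate curvature when $k+m\le7$, and Xu \cite{Xu} found such metrics for certain $k,m$ in higher dimensions. H.~Chen and Y.~Zhang \cite{ChenZhangRic} constructed metrics with positive sums of Ricci eigenvalues on products of tori and spheres. Z.~Chen and H.~Zhang \cite{ChenZhangBi} constructed a metric of positive biorthogonal curvature on $\sph^2\times\T^2$. Positivity of $E$ implies that any $n-2$ Ricci eigenvalues have positive sum, and it is a strictly stronger pointwise condition.

Our metrics are perturbations of the product metric. The method of expanding the curvature near the planes where it vanishes is classical; see the work of Bourguignon--Deschamps--Sentenac \cite{BDS} on Hopf's conjecture. For $k\ge3$, we let the shape of the torus depend on the point of the sphere. This gains curvature at second order, but only on average over the tangent directions of the sphere. To obtain a gain in every direction, we rotate the perturbation along a circle factor, in the spirit of Nash's twists \cite{Nash}.

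For $k=2$, this averaged gain is zero, and we use two perturbations of different sizes. First we choose the flat metrics on $\T^3$ along a conformal immersion of $\sph^2$ into $\mathrm{SL}(3)/\mathrm{SO}(3)$. The Einstein tensor then still vanishes in the directions of the sphere. Next we add a small connection to the torus bundle. It makes $E$ positive provided that a matrix-weighted form of the Poincar\'e inequality $2\int c^2\le\int|dc|^2$ on $\sph^2$ fails. We show that this inequality does fail for a small surface of revolution which is not round.

\begin{remark}
We do not settle the case of $\sph^2\times\T^2$, which is the only remaining one with $k,m\geq2$. There our construction would require an immersion of $\sph^2$ into the hyperbolic plane $\mathrm{SL}(2)/\mathrm{SO}(2)$, and no such immersion exists.
\end{remark}

The rest of the paper has three sections. Section \ref{sec:reduction} reduces Theorem \ref{thm:einstein} to an integral inequality on the two-sphere (Theorem \ref{thm:data}). Section \ref{sec:data} proves that inequality. Section \ref{sec:higher} treats spheres of dimension at least three and completes the proof of Theorem \ref{thm:main}. Throughout, $\Delta=\dv\nabla$.

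\section{Reduction to an integral inequality on the two-sphere}\label{sec:reduction}

In this section, we state the integral inequality and deduce Theorem \ref{thm:einstein} from it. Let $\gamma$ be a metric on $\sph^2$, with Gauss curvature $K$, area form $dv_\gamma$ and complex structure $J$. Let $G$ be a smooth map from $\sph^2$ to the positive definite symmetric $3\times3$ matrices. Define
\[
h_G(X,Y)=\tfrac14\tr\big(G^{-1}dG(X)\,G^{-1}dG(Y)\big).
\]

\begin{definition}\label{def:admissible}
The pair $(\gamma,G)$ is \emph{admissible} if
\begin{itemize}
\item $\det G=1$,
\item $h_G=\lambda\gamma$ for a positive function $\lambda$, and
\item the symmetric matrix $B=(K-\lambda)G+\frac12G\dv(G^{-1}dG)$ is positive definite everywhere.
\end{itemize}
For such a pair and a smooth map $c\colon\sph^2\to\R^3$, set
\[
Q(c)=\int_{\sph^2}\Big(2c^TG^{-1}c-\sum_{a=1}^2dc(e_a)^TB^{-1}dc(e_a)\Big)dv_\gamma,
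\]
where $e_1,e_2$ is a local $\gamma$-orthonormal frame.
\end{definition}

\begin{theorem}\label{thm:data}
There are an admissible pair $(\gamma,G)$ and a smooth map $c\colon\sph^2\to\R^3$ such that
\begin{equation}\label{eq:data}
\int_{\sph^2}G^{-1}c\,dv_\gamma=0\qquad\text{and}\qquad Q(c)>0.
\end{equation}
The pair can be taken arbitrarily $C^\infty$-close to $(g_{\sph^2},I)$.
\end{theorem}

\subsection{Curvature of torus-invariant metrics}
Let $\gamma$ and $G$ be arbitrary for now, and let $A$ be an $\R^3$-valued $1$-form on $\sph^2$. On $\sph^2\times\T^3$, consider the metric
\begin{equation}\label{eq:KK}
g=\gamma+G_{ij}(d\theta^i+A^i)(d\theta^j+A^j).
\end{equation}
Define $w$ and $c$ by $e^{2w}=\det G$ and $dA=G^{-1}c\,dv_\gamma$, and write $\|c\|^2=c^TG^{-1}c$. We identify vectors $X,Y$ on $\sph^2$ with their horizontal lifts. The standard Kaluza--Klein formulas (see \cite[Section 4]{Lott} or \cite[Chapter 9]{Besse}) read
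\begin{align*}
\Ric(\partial_i,\partial_j)&=-\tfrac12e^{-w}\big(G\dv(e^wG^{-1}dG)\big)_{ij}+\tfrac12c_ic_j,\\
\Ric(\partial_i,X)&=\tfrac12e^{-w}\,d(e^wc_i)(JX),\\
\Ric(X,Y)&=\big((K-\tfrac12\|c\|^2)\gamma-\nabla^2w-h_G\big)(X,Y).
\end{align*}
Taking the trace gives
\[
\Sc(g)=2K-2\Delta w-|dw|^2-\tr_\gamma h_G-\tfrac12\|c\|^2 .
\]
The Gauss curvature therefore cancels from the horizontal block of the Einstein tensor:
\begin{equation}\label{eq:Ehor}
E_{\rm hor}=\nabla^2w-\big(\Delta w+\tfrac12|dw|^2\big)\gamma
+h_G-\tfrac12(\tr_\gamma h_G)\gamma+\tfrac14\|c\|^2\gamma .
\end{equation}
If $(\gamma,G)$ is admissible and $A=0$, then the horizontal and mixed blocks of $E$ vanish, and the vertical block is $B$.

\subsection{From the integral inequality to pointwise positivity}

\begin{proposition}\label{prop:pointwise}
Let $(\gamma,G)$ be admissible, and let $c$ satisfy \eqref{eq:data}. Then $\gamma+G_{ij}d\theta^id\theta^j$ is a $C^\infty$-limit of metrics of the form \eqref{eq:KK} with positive definite Einstein tensor.
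\end{proposition}

\begin{proof}
By the first condition in \eqref{eq:data}, there is a $1$-form $A$ with $dA=G^{-1}c\,dv_\gamma$. Define a symmetric tensor on $\sph^2$ by
\[
\Theta(X,Y)=\tfrac14\|c\|^2\gamma(X,Y)-\tfrac14\,dc(JX)^TB^{-1}dc(JY).
\]
The integral of $\tr_\gamma\Theta$ is $Q(c)/4$. Let $2b>0$ be the mean value of $\tr_\gamma\Theta$, and solve $\Delta u=\tr_\gamma\Theta-2b$. Since $\lambda>0$, we may define a symmetric tensor $\tau$ by
\begin{equation}\label{eq:tau}
\lambda\tau=\Theta+\nabla^2u-(\Delta u)\gamma-b\gamma .
\end{equation}
The choice of $u$ gives $\tr_\gamma\tau=0$.

For small $\delta>0$, let $g_\delta$ be the metric \eqref{eq:KK} with data
\[
\gamma_\delta=\gamma+\delta^2\tau,\qquad G_\delta=e^{2\delta^2u/3}G,\qquad A_\delta=\delta A .
\]
The corresponding functions are $w_\delta=\delta^2u$ and $c_\delta=\delta c+O(\delta^3)$. Since $\tr(G^{-1}dG)=0$, we have $h_{G_\delta}=\lambda\gamma+O(\delta^4)$. Since $\tau$ is trace-free, the $\gamma_\delta$-trace of this tensor is $2\lambda+O(\delta^4)$. Hence
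\[
h_{G_\delta}-\tfrac12(\tr_{\gamma_\delta}h_{G_\delta})\gamma_\delta=-\delta^2\lambda\tau+O(\delta^4).
\]
By \eqref{eq:Ehor} and the Ricci formulas, the Einstein tensor of $g_\delta$ has blocks
\begin{align*}
E_{\rm hor}&=\delta^2\big(\nabla^2u-(\Delta u)\gamma-\lambda\tau+\tfrac14\|c\|^2\gamma\big)+O(\delta^4),\\
E(\partial_i,X)&=-\tfrac\delta2\,dc_i(JX)+O(\delta^3),\\
E(\partial_i,\partial_j)&=B_{ij}+O(\delta^2).
\end{align*}
The vertical block is positive definite for small $\delta$. By \eqref{eq:tau}, its Schur complement is
\[
\delta^2\big(\nabla^2u-(\Delta u)\gamma-\lambda\tau+\Theta\big)+O(\delta^4)=\delta^2b\,\gamma+O(\delta^4).
\]
This is also positive definite for small $\delta$, and so $E>0$.
\end{proof}

\subsection{From the three-torus to other factors}

\begin{lemma}\label{lem:otherfactors}
Theorem \ref{thm:data} implies Theorem \ref{thm:einstein}, and it implies the case $k=2$ of Theorem \ref{thm:main}.
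\end{lemma}

\begin{proof}
Proposition \ref{prop:pointwise} gives a metric $g$ of the form \eqref{eq:KK} with $E>0$, as close as we like to the product metric. In dimension five $\tr E=\frac32\Sc(g)$, so $\Sc(g)>0$. Taking the product with a flat manifold preserves $E>0$, because the new eigenvalues of $E$ equal $\frac12\Sc(g)$. This proves the assertion for $\sph^2\times\T^m$ with $m\ge3$.

Now let $N^m$ be as in Theorem \ref{thm:einstein}. Choose a metric $g_N$ for which the three vector fields are orthonormal. Let $\omega^1,\omega^2,\omega^3$ be their dual $1$-forms, and write $g_N=\sum_i(\omega^i)^2+g'$. Using the data $(\gamma,G,A)$ of $g$, set
\[
g_L=\gamma+G_{ij}(L\omega^i+A^i)(L\omega^j+A^j)+L^2g'
\]
on $\sph^2\times N$. At a point of $N$, take normal coordinates whose first three coordinate vectors at that point are the given vectors. Let $\theta^1,\dots,\theta^m$ be these coordinates multiplied by $L$. On the unit ball in the $\theta$-coordinates,
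\[
L\omega^i=d\theta^i+O(L^{-1}),\qquad L^2g'=\sum_{j>3}(d\theta^j)^2+O(L^{-1})
\]
in $C^2$, uniformly in the chosen point. Thus $g_L$ is locally $C^2$-close to the lift of $g$ to $\sph^2\times\R^3$, multiplied by $\R^{m-3}$. It follows that $g_L$ has $E>0$ for large $L$.
\end{proof}

\section{Construction of admissible data}\label{sec:data}

In this section, we prove Theorem \ref{thm:data}. We take $G=e^{2\varepsilon P}$, expand $Q$ to second order in $\varepsilon$, and then choose $P$ so that the leading coefficient is positive. Unless a different metric is indicated, all operators and integrals refer to the unit round sphere.

\subsection{The second-order expansion}

\begin{lemma}\label{lem:expansion}
Let $P$ be a smooth map from $\sph^2$ to the trace-free symmetric $3\times3$ matrices such that $\tr(dP\otimes dP)=\mu\,g_{\sph^2}$ with $\mu>0$. Let $\varphi_0\colon\sph^2\to\R^3$ be the restriction of a linear map, and let $\varphi_1\colon\sph^2\to\R^3$ be smooth with $\int\varphi_1=\int P\varphi_0$.

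Then for small $\varepsilon>0$ there are admissible pairs $(\gamma_\varepsilon,G_\varepsilon)$ converging smoothly to $(g_{\sph^2},I)$, and maps $c_\varepsilon$ with $\int G_\varepsilon^{-1}c_\varepsilon\,dv_{\gamma_\varepsilon}=0$, such that $Q(c_\varepsilon)=q\varepsilon^2+O(\varepsilon^3)$. Here
\begin{equation}\label{eq:q}
\begin{split}
q=\int_{\sph^2}\Big(&2|\varphi_1|^2-\big|d\varphi_1+(dP)\varphi_0-(\Delta P)d\varphi_0\big|^2
-2\langle d\varphi_0,(dP)\varphi_1\rangle\\
&+\langle d\varphi_0,[P,dP]\varphi_0\rangle-\mu|d\varphi_0|^2\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We use the expansion $e^{-X}de^X=dX-\frac12[X,dX]+\cdots$, where the omitted terms are at least cubic.

\smallskip
\noindent\emph{The pair.} Put $G_\varepsilon=e^{2\varepsilon P}$. Then $\det G_\varepsilon=1$ and
\[
G_\varepsilon^{-1}dG_\varepsilon=2\varepsilon\,dP-2\varepsilon^2[P,dP]+O(\varepsilon^3).
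\]
Since $dP$ is symmetric and $[P,dP]$ is skew, $h_{G_\varepsilon}=\varepsilon^2\mu g_{\sph^2}+O(\varepsilon^4)$. Define
\[
\gamma_\varepsilon=\frac{h_{G_\varepsilon}}{\varepsilon^2\mu}=g_{\sph^2}+\varepsilon^2\dot\gamma+O(\varepsilon^3),
\]
so that $\lambda=\varepsilon^2\mu$. Its Gauss curvature is $K_\varepsilon=1+O(\varepsilon^2)$. Moreover,
\[
\dv_{\gamma_\varepsilon}(G_\varepsilon^{-1}dG_\varepsilon)=2\varepsilon\Delta P-2\varepsilon^2[P,\Delta P]+O(\varepsilon^3).
\]
Conjugation by $e^{\varepsilon P}$ cancels the commutator. Therefore
\begin{equation}\label{eq:Bhat}
\widehat B:=e^{-\varepsilon P}Be^{-\varepsilon P}=(K_\varepsilon-\varepsilon^2\mu)I+\varepsilon\Delta P+O(\varepsilon^3).
\end{equation}
In particular, the pair is admissible for small $\varepsilon>0$.

\smallskip
\noindent\emph{The map.} Put $c_\varepsilon=e^{\varepsilon P}\varphi$, where $\varphi=\varphi_0+\varepsilon\varphi_1+v_\varepsilon$ and the constant vector $v_\varepsilon$ is determined by
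\[
\int e^{-\varepsilon P}\varphi\,dv_{\gamma_\varepsilon}=0.
\]
This is the required constraint on $c_\varepsilon$. Since $\int\varphi_0=0$ and $\int\varphi_1=\int P\varphi_0$, we have $v_\varepsilon=O(\varepsilon^2)$. Writing $\alpha=e^{-\varepsilon P}dc_\varepsilon$, we obtain
\begin{equation}\label{eq:Qalpha}
Q(c_\varepsilon)=\int\big(2|\varphi|^2-\langle\widehat B^{-1}\alpha,\alpha\rangle_{\gamma_\varepsilon}\big)dv_{\gamma_\varepsilon}.
\end{equation}
Here $\alpha=\alpha_0+\varepsilon\alpha_1+\varepsilon^2\alpha_2+O(\varepsilon^3)$, with
\[
\alpha_0=d\varphi_0,\qquad
\alpha_1=d\varphi_1+(dP)\varphi_0,\qquad
\alpha_2=(dP)\varphi_1-\tfrac12[P,dP]\varphi_0 .
\]

\smallskip
\noindent\emph{Two terms that do not contribute.} Up to $O(\varepsilon^3)$, the vector $v_\varepsilon$ contributes $4\int\langle\varphi_0,v_\varepsilon\rangle=0$ to \eqref{eq:Qalpha}. Next consider the functional
\[
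\mathcal F(\gamma,\phi)=\int\big(2\phi^2-K_\gamma^{-1}|d\phi|_\gamma^2\big)dv_\gamma .
\]
The contribution of $\dot\gamma$ is $\varepsilon^2$ times the derivative of $\mathcal F$ at $g_{\sph^2}$ in the direction $\dot\gamma$, summed over the components $\phi$ of $\varphi_0$. We claim that each of these derivatives vanishes.

The sphere has no nonzero holomorphic quadratic differentials, so $\dot\gamma=2\sigma g_{\sph^2}+\mathcal L_Xg_{\sph^2}$ for some function $\sigma$ and vector field $X$. The functional $\mathcal F$ is invariant under diffeomorphisms, and its derivative in $\phi$ vanishes because $\Delta\phi=-2\phi$. Hence the Lie derivative contributes nothing. In the direction $2\sigma g_{\sph^2}$, the density $|d\phi|^2dv$ is unchanged and $K^{-1}$ has derivative $2\sigma+\Delta\sigma$. The derivative of $\mathcal F$ is therefore
\[
\int\sigma\big(4\phi^2-2|d\phi|^2-\Delta|d\phi|^2\big).
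\]
For a linear function $\phi$ of unit norm, $|d\phi|^2=1-\phi^2$ and $\Delta|d\phi|^2=6\phi^2-2$. So the integrand is zero, which proves the claim.

\smallskip
\noindent\emph{The remaining terms.} We may now compute \eqref{eq:Qalpha} with the round metric and $v_\varepsilon=0$. By \eqref{eq:Bhat}, we then have
\[
\widehat B^{-1}=I-\varepsilon\Delta P+\varepsilon^2\big((\Delta P)^2+\mu I\big)+O(\varepsilon^3).
\]
The constant term is $\int(2|\varphi_0|^2-|d\varphi_0|^2)=0$. The coefficient of $\varepsilon$ is
\[
\int\big(4\langle\varphi_0,\varphi_1\rangle-2\langle d\varphi_0,d\varphi_1\rangle\big)
+\int\big(\langle(\Delta P)d\varphi_0,d\varphi_0\rangle-2\langle d\varphi_0,(dP)\varphi_0\rangle\big).
\]
The first integral vanishes since $\Delta\varphi_0=-2\varphi_0$. After integration by parts, the second is
\[
\int\tr\Big(\Delta P\,\Big(\varphi_0\varphi_0^T+\sum_ad\varphi_0(e_a)\,d\varphi_0(e_a)^T\Big)\Big).
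\]
If $\varphi_0(x)=Lx$, the matrix multiplying $\Delta P$ is the constant $LL^T$. Thus this integral vanishes too. Finally, the coefficient of $\varepsilon^2$ is
\[
\int\big(2|\varphi_1|^2-|\alpha_1-(\Delta P)\alpha_0|^2-2\langle\alpha_0,\alpha_2\rangle-\mu|\alpha_0|^2\big),
\]
which equals \eqref{eq:q}.
\end{proof}

\subsection{A surface of revolution}
We now choose $P$, $\varphi_0$ and $\varphi_1$. Let $(x,y,z)$ be the Euclidean coordinates on $\sph^2$, and write $\xi=x+iy=re^{i\vartheta}$, so that $r^2=1-z^2$. A dot denotes the complex bilinear extension of the inner product of $1$-forms. We have
\begin{equation}\label{eq:identities}
\begin{gathered}
|d\xi|^2=1+z^2,\qquad d\xi\cdot d\xi=-\xi^2,\qquad d\xi\cdot dz=-z\xi,\qquad|dz|^2=r^2,\\
\Delta\xi=-2\xi,\qquad \Delta\big(\zeta(z)\big)=(r^2\zeta')'.
\end{gathered}
\end{equation}

For a small real parameter $\eta$, define smooth functions $a$ and $f$ on $\sph^2$ by
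\[
a=(1+\eta r^2)\xi,\qquad
f'(z)=\sqrt{(1+3\eta r^2)^2-4\eta-8\eta^2r^2},\qquad f(0)=0 .
\]
At $\eta=0$, the map $(a,f)\colon\sph^2\to\mathbb C\oplus\R$ is the standard embedding $(\xi,z)$. It is conformal for every small $\eta$. Indeed, it sends the unit vectors along a parallel and along a meridian to orthogonal vectors, of squared lengths $(1+\eta r^2)^2$ and
\[
z^2(1+3\eta r^2)^2+r^2f'^2=(1+\eta r^2)^2 .
\]

Identify $\R^3$ with $\mathbb C\oplus\R$, and define the real linear map
\[
P(v,s)=\Big(\bar a\,\bar v+\frac f{\sqrt3}\,v,\ -\frac{2f}{\sqrt3}\,s\Big).
\]
It is symmetric and trace-free, it depends linearly on $(a,f)$, and $\tr P^2=2|a|^2+2f^2$. Hence $\tr(dP\otimes dP)=\mu g_{\sph^2}$ with $\mu=2(1+\eta r^2)^2$. Put
\[
\varphi_0=(\xi,0),\qquad\varphi_1=-2\Big(\bar\xi^{\,2}+\frac{z\xi}{\sqrt3},\ 0\Big).
\]
Both $\varphi_1$ and $P\varphi_0$ contain only the angular modes $e^{-2i\vartheta}$ and $e^{i\vartheta}$. So both have integral zero, and Lemma \ref{lem:expansion} applies.

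\begin{lemma}\label{lem:compute}
For these data, the quantity \eqref{eq:q} satisfies $\dfrac q{4\pi}=\dfrac{16}{15}\,\eta+O(\eta^2)$.
\end{lemma}

\begin{proof}
All vectors in \eqref{eq:q} lie in the summand $\mathbb C$. Write $\av$ for the average over $\sph^2$. Since $z$ is uniformly distributed on $[-1,1]$, we have $\av z^{2j}=1/(2j+1)$. In particular,
\[
\av r^2=\tfrac23,\quad\av z^2r^2=\tfrac2{15},\quad\av z^4r^2=\tfrac2{35},\quad
\av r^4=\tfrac8{15},\quad\av z^2r^4=\tfrac8{105}.
\]

First,
\[
d\varphi_1+(dP)\varphi_0-(\Delta P)d\varphi_0=\overline U+\frac V{\sqrt3},
\]
where
\[
U=-4\xi\,d\xi+\xi\,da-(\Delta a)\,d\xi,\qquad
V=-2\xi\,dz-2z\,d\xi+\xi\,df-(\Delta f)\,d\xi .
\]
The forms $\overline U$ and $V$ belong to the angular modes $e^{-2i\vartheta}$ and $e^{i\vartheta}$, so they are $L^2$-orthogonal. Second, only the $e^{i\vartheta}$-mode of $(dP)\varphi_1$ pairs with $d\varphi_0$, and this mode is
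\[
-2\big(\xi^2d\bar a+\tfrac13z\xi\,df\big).
\]
Third, $[P,dP]$ acts on $\mathbb C$ as multiplication by $\bar a\,da-a\,d\bar a=2i|a|^2d\vartheta$. Hence $\langle d\varphi_0,[P,dP]\varphi_0\rangle=2|a|^2$.

It follows that $q/4\pi=I_1+\frac13I_2+I_3$, where
\begin{align*}
I_1&=\av\big(8r^4-|U|^2+4\re(\bar\xi^{\,2}\,d\xi\cdot da)\big),\\
I_2&=\av\big(8z^2r^2-|V|^2+4z\re(\bar\xi\,d\xi\cdot df)\big),\\
I_3&=\av\big(2|a|^2-\mu(1+z^2)\big)=-4\av\big(z^2(1+\eta r^2)^2\big).
\end{align*}
These are smooth functions of $\eta$, and we expand each of them.

\smallskip
\noindent\emph{The term $I_1$.} Write $a=\xi+\eta\beta$ with $\beta=r^2\xi$. By \eqref{eq:identities},
\[
d\beta=r^2d\xi-2z\xi\,dz,\qquad\Delta\beta=(12z^2-4)\xi,\qquad d\xi\cdot d\beta=(3z^2-1)\xi^2 .
\]
Therefore $U=-\xi\,d\xi+\eta\,\xi\big((5-13z^2)d\xi-2z\xi\,dz\big)$, and
\begin{align*}
|U|^2&=r^2(1+z^2)-2\eta\,r^2(5-6z^2-15z^4)+O(\eta^2),\\
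\bar\xi^{\,2}\,d\xi\cdot da&=-r^4+\eta\,r^4(3z^2-1).
\end{align*}
Averaging gives
\[
I_1=\Big(\frac{32}{15}-\frac45\Big)+\eta\Big(\frac{352}{105}-\frac{128}{105}\Big)+O(\eta^2)
=\frac43+\frac{32}{15}\,\eta+O(\eta^2).
\]

\smallskip
\noindent\emph{The term $I_2$.} Write $f=z+\eta\zeta(z)+O(\eta^2)$. Then
\[
V=-\xi\,dz+\eta\big(\xi\,d\zeta-(\Delta\zeta)\,d\xi\big)+O(\eta^2),
\]
and
\begin{align*}
|V|^2&=r^4-2\eta\,(r^4\zeta'+zr^2\Delta\zeta)+O(\eta^2),\\
z\,\bar\xi\,d\xi\cdot df&=-z^2r^2(1+\eta\zeta')+O(\eta^2).
\end{align*}
The constant term of $I_2$ is $\av(4z^2r^2-r^4)=0$. Integration by parts gives $\av(zr^2\Delta\zeta)=-\av\big((1-3z^2)r^2\zeta'\big)$. So the coefficient of $\eta$ is
\[
\av\Big(r^2\zeta'\big(2r^2-2(1-3z^2)-4z^2\big)\Big)=0 .
\]
Thus $I_2=O(\eta^2)$.

\smallskip
\noindent\emph{The term $I_3$.} Directly, $I_3=-\frac43-\frac{16}{15}\eta+O(\eta^2)$.

\smallskip
Adding the three expansions proves the lemma.
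\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
By Lemma \ref{lem:compute}, we may fix a small $\eta>0$ for which $q>0$. Lemma \ref{lem:expansion} then gives $Q(c_\varepsilon)>0$ for all sufficiently small $\varepsilon>0$.
\end{proof}

By Lemma \ref{lem:otherfactors}, Theorem \ref{thm:einstein} follows.

\section{Spheres of dimension at least three}\label{sec:higher}

In this section, we assume $k\ge3$ and $m\ge2$, and we construct a metric on $M=\sph^k\times\T^m$ with $\Sc(\Pi)>0$ for all $(m+1)$-planes $\Pi$.

\subsection{The perturbation}
Let $\kappa=1/10$, and write $\T^m=(\R/2\pi\kappa^{-1}\mathbb Z)\times\sph^1\times\T^{m-2}$. Denote the coordinates on the first two circles by $t$ and $y$. For $x\in\sph^k\subset\R^{k+1}$, put
\[
\ell(t,x)=x_1\cos\kappa t+x_2\sin\kappa t+x_3\cos2\kappa t+x_4\sin2\kappa t .
\]
We use $D$ for differentiation along the round sphere. Since $\ell(t,\cdot)$ is linear with norm $\sqrt2$, every unit vector $v\in T\sph^k$ satisfies
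\begin{equation}\label{eq:ell}
|D\ell|^2=2-\ell^2,\qquad D^2(\ell^2)(v,v)=2(D_v\ell)^2-2\ell^2 .
\end{equation}
Moreover, $|D\partial_t\ell|\le\sqrt5\,\kappa$, and the mean value of $\ell^2$ in $t$ is
\[
\rho(x)=\tfrac12(x_1^2+x_2^2+x_3^2+x_4^2)\le\tfrac12 .
\]
Set $u=-\ell^2/4$. Let $\psi(t,x)$ be the solution of
\[
\partial_t^2\psi=-\tfrac34(\ell^2-\rho)
\]
which is periodic and has mean zero in $t$. Define
\[
\gamma_\varepsilon=e^{2\varepsilon^2u}dt^2+e^{2\varepsilon^2\psi}g_{\sph^k},\qquad
g_\varepsilon=\gamma_\varepsilon+(dy+\varepsilon\ell\,dt)^2+g_{\T^{m-2}} .
\]

Let $F=d\ell\wedge dt$, and choose the sign of the curvature tensor so that $R(X,Y,Y,X)$ is sectional curvature. Apart from the flat factor, $g_\varepsilon$ is a circle bundle metric with curvature form $\varepsilon F$. For horizontal vectors $X,Y,Z$, O'Neill's formulas \cite[Chapter 9]{Besse} give
\begin{equation}\label{eq:oneill}
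\begin{aligned}
R(X,Y,Y,X)&=R^{\gamma_\varepsilon}(X,Y,Y,X)-\tfrac34\varepsilon^2F(X,Y)^2,\\
R(X,\partial_y,\partial_y,X)&=\tfrac14\varepsilon^2|\iota_XF|^2,\\
R(X,Y,Z,\partial_y)&=\pm\tfrac12\varepsilon\,(\nabla_ZF)(X,Y).
\end{aligned}
\end{equation}
The last sign is fixed by the conventions and plays no role.

Identify $(TM,g_0)$ isometrically with $(TM,g_\varepsilon)$ by rescaling $\partial_t$ and $T\sph^k$ and taking their horizontal lifts. Then $\Pi\mapsto\Sc_{g_\varepsilon}(\Pi)$ is a smooth function on the fixed compact bundle of $(m+1)$-planes in $(TM,g_0)$. It has an expansion
\[
\Sc_{g_\varepsilon}=S_0+\varepsilon S_1+\varepsilon^2S_2+O(\varepsilon^3).
\]
For a unit vector $v\in T\sph^k$, let $\Pi_v=\R v\oplus T\T^m$. Let $\mathcal Z$ be the set of these planes. We give each Grassmannian its standard metric, in which the distance is the Euclidean norm of the principal angles. Write $d(\Pi)$ for the distance from $\Pi$ to $\mathcal Z$ within its fibre.

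\subsection{Curvature near the degenerate planes}

\begin{lemma}\label{lem:degenerate}
The following statements hold.
\begin{enumerate}
\item $S_0\ge\frac34d^2$ everywhere.
\item On $\mathcal Z$, the function $S_1$ vanishes and its fibrewise gradient has norm at most $\frac12$.
\item On $\mathcal Z$, we have $S_2\ge\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $(m+1)$-plane $\Pi$ contains a unit vector $v\in T\sph^k$. Complete $v$ to an orthonormal basis $v,f_1,\dots,f_m$ of $\Pi$ for which the spherical components of the $f_i$ are mutually orthogonal. These components are also orthogonal to $v$. Their lengths are $\sin\theta_i$, where $0,\theta_1,\dots,\theta_m$ are the principal angles between $\Pi$ and $\Pi_v$. Since $g_0$ has nonnegative sectional curvature,
\[
S_0(\Pi)\ge2\sum_i\sec(v,f_i)=2\sum_i\sin^2\theta_i\ge\frac8{\pi^2}\,d(\Pi)^2\ge\frac34\,d(\Pi)^2 .
\]

(2) Let $R_1$ be the coefficient of $\varepsilon$ in the curvature tensor. By \eqref{eq:oneill}, each nonzero component of $R_1$ has exactly one entry $\partial_y$ and no entry tangent to $\T^{m-2}$. In particular, $S_1(\Pi_v)=0$.

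Let $\{f_j\}$ be the orthonormal basis of $\Pi_v$ consisting of $v$ and the coordinate vectors of the torus. Rotate $f_i$ at unit speed toward a unit vector $\nu\perp\Pi_v$. The derivative of $S_1$ is
\[
4\sum_jR_1(\nu,f_j,f_j,f_i).
\]
It vanishes unless $f_i=\partial_y$. In that case it equals
\[
\pm2\big((\nabla_vF)(\nu,v)+(\nabla_{\partial_t}F)(\nu,\partial_t)\big)=\pm2\,D_\nu\partial_t\ell ,
\]
because $dt$ is parallel for $g_0$ and vanishes on $\nu$ and $v$. So the gradient has norm at most $2\sqrt5\,\kappa<\frac12$.

(3) The sectional curvature of $\gamma_\varepsilon$ on the plane spanned by $\partial_t$ and $v$ is
\[
-\varepsilon^2\big(D^2u(v,v)+\partial_t^2\psi\big)+O(\varepsilon^4).
\]
At $\varepsilon=0$, we have $|\iota_{\partial_t}F|^2=|D\ell|^2$ and $F(v,\partial_t)^2=|\iota_vF|^2=(D_v\ell)^2$. Summing \eqref{eq:oneill} over the planes spanned by pairs from $v,\partial_t,\partial_y$, and using \eqref{eq:ell}, we obtain
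\begin{align*}
S_2(\Pi_v)&=-2D^2u(v,v)-2\partial_t^2\psi+\tfrac12|D\ell|^2-(D_v\ell)^2\\
&=1-\tfrac32\ell^2-2\partial_t^2\psi\\
&=1-\tfrac32\rho\ \ge\ \tfrac14 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=1$, the condition is positive scalar curvature on a torus, which is impossible by \cite{GL}. If $m=1$, it is positive sectional curvature on a closed manifold with infinite fundamental group, which is also impossible. If $k=2$, then $m\ge3$, and the result follows from Theorem \ref{thm:data} and Lemma \ref{lem:otherfactors}.

Suppose that $k\ge3$ and $m\ge2$. Given an $(m+1)$-plane $\Pi$, apply Taylor's formula to $S_1$ and $S_2$ along a shortest geodesic from $\mathcal Z$ to $\Pi$. Lemma \ref{lem:degenerate} gives a constant $C$, independent of $\Pi$ and of small $\varepsilon>0$, such that
\[
\Sc_{g_\varepsilon}(\Pi)\ge\tfrac34d^2-\varepsilon\big(\tfrac12d+Cd^2\big)+\varepsilon^2\big(\tfrac14-Cd\big)-C\varepsilon^3,
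\]
where $d=d(\Pi)$. Since $\frac12\varepsilon d\le\frac12d^2+\frac18\varepsilon^2$, it follows that
\[
\Sc_{g_\varepsilon}(\Pi)\ge\tfrac14d^2+\tfrac18\varepsilon^2-2C\varepsilon\,(d^2+\varepsilon^2).
\]
The right-hand side is positive for all sufficiently small $\varepsilon>0$. Thus $g_\varepsilon$ has positive $(k-1)$-curvature, and it converges smoothly to the product metric as $\varepsilon\to0$.
\end{proof}

\end{document}
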